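\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\items}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the optimal ratio of picking sequences for chores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study picking sequences for allocating indivisible chores to $n$ agents with additive costs. Feige and Huang designed picking sequences that approximate the chore share, and hence the anyprice share (APS), within a ratio of $1.733$ for arbitrary entitlements and $\frac85$ for equal entitlements. They also proved a lower bound of $\frac32$. We show that the optimal ratio for the chore share is $\rho^*=\frac{15-\sqrt{33}}{6}\simeq 1.5426$. This ratio is achieved for equal entitlements and every $n$, and for arbitrary entitlements and every sufficiently large $n$. No smaller constant is possible in either case. In the same two cases we achieve a ratio of $1.53$ for the APS (and, with equal entitlements, for the maximin share), against a lower bound of $1.524$. For arbitrary entitlements and every $n$, we improve the ratio from $1.733$ to $\frac53$.
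\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible chores is to be allocated to $n$ agents. Agent $i$ has a nonnegative additive cost function $c_i$ and an entitlement (or responsibility) $b_i>0$, where $\sum_i b_i=1$. A {\em picking sequence} names an agent for each of $m$ rounds, and in that round the agent takes one of the remaining chores. The sequence may depend on $m$ and on the entitlements, but not on the costs. An agent is {\em greedy} if she always takes a remaining chore of least cost. We ask how well a picking sequence can protect greedy agents.

\subsection{Fairness notions}

Consider an agent with cost function $c$ and entitlement $b$. Name the chores so that $c(e_1)\ge\dots\ge c(e_m)$, and put $c(e_j)=0$ for $j>m$. We use three shares.
\begin{itemize}
\item The {\em maximin share} (MMS)~\cite{Budish} is defined for $b=\frac1n$. It is the minimum, over partitions of $\items$ into $n$ bundles, of the cost of the costliest bundle.
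\item The {\em anyprice share} (APS)~\cite{BEF} is the maximum, over nonnegative prices for the chores that sum to~1, of the least cost of a bundle of price at least $b$.
\item The {\em chore share} (CS)~\cite{FH} is $\max\{b\cdot c(\items),\; c(e_1),\; c(e_{\lfloor 1/b\rfloor})+c(e_{\lfloor 1/b\rfloor+1})\}$.
\end{itemize}
They satisfy $CS\le APS$, and $APS\le MMS$ when $b=\frac1n$ (see~\cite{BEF,FH}). A picking sequence {\em has ratio $\rho$} for a share if every greedy agent gets a bundle of cost at most $\rho$ times her share, whatever her cost function and whatever the other agents do.

\subsection{Our results}

Let $\rho^*=\frac{15-\sqrt{33}}{6}=1.54257\ldots$, the smaller root of $3\rho^2-15\rho+16$. All picking sequences in our upper bounds exist for every $m$ and can be computed in polynomial time.

\begin{theorem}\label{thm:large}
There is an absolute constant $n_0$ such that for every $n\ge n_0$ and every vector of entitlements, there is a picking sequence with ratio $\rho^*$ for the chore share, and there is a picking sequence with ratio $1.53$ for the APS.
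\end{theorem}

The entitlements in Theorem~\ref{thm:large} are not required to be small or comparable. With no condition on $n$ we have the following two results.

\begin{theorem}\label{thm:all}
For every $n$ and every vector of entitlements, there is a picking sequence with ratio $\frac53$ for the chore share, and hence for the APS.
\end{theorem}

\begin{theorem}\label{thm:equal}
For every $n$ and equal entitlements, there is a picking sequence with ratio $\rho^*$ for the chore share, and there is a picking sequence with ratio $1.53$ for the APS, and hence for the MMS.
\end{theorem}

The constant $\rho^*$ is best possible, and $1.53$ is within $0.006$ of best possible.

\begin{theorem}\label{thm:lower}
Consider $n$ agents with equal entitlements.
\begin{enumerate}
\item For every $\rho<\rho^*$, if $n$ is sufficiently large and $m\ge 3n$, then no picking sequence has ratio $\rho$ for the chore share.
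\item If $n$ is sufficiently large and $m$ is sufficiently large in terms of $n$, then no picking sequence has ratio $1.524$ for the MMS, and hence none has this ratio for the APS.
\end{enumerate}
\end{theorem}

\subsection{Related work}

The closest work is that of Feige and Huang~\cite{FH}. They proved ratios of $1.733$ (arbitrary entitlements) and $\frac85$ (equal entitlements) for the chore share, and a lower bound of $\frac32$ for the MMS. For equal entitlements and a restricted family of sequences, the {\em ridge} orders, they proved a lower bound of $1.524$. They also reported computations that place the chore share ratio of this family between $1.542$ and $1.543$. They asked whether arbitrary entitlements allow the same ratios as equal entitlements. For picking sequences and the chore share, Theorems~\ref{thm:large} and~\ref{thm:lower} give a positive answer once $n$ is large.

Earlier, Aziz, Li and Wu~\cite{ALW} obtained a ratio of $\frac53$ for the MMS. With identical cost functions, the MMS problem is the ordinal scheduling problem of Liu, Sidney and van Vliet~\cite{LSV}, who gave an algorithm of ratio at most $\frac53$, as well as lower bounds. Theorem~\ref{thm:equal} gives a ratio of $1.53$ for that problem too. The recent paper~\cite{LLTZ} lists $\frac85$ as the best known ratio for ordinal algorithms. Algorithms that see the costs achieve $\frac{13}{11}$ for the MMS~\cite{HS}.

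We borrow several ideas. Picking orders, thresholds and covering constraints are from~\cite{FH}, and our types $A_u$, $Z$ and $B_w$ are scale free versions of their classes~1, 0 and~2. The instances and the integral behind the number $1.524$ are also theirs, and our part there is to remove the restriction to ridge orders. The comparison of consecutive blocks in Section~\ref{sec:mixed} is the linear grouping argument from bin packing~\cite{FL}.

\subsection{Overview of our proof techniques}

We give every agent a {\em type}, which limits how many of the $J$ costliest chores she may receive as a function of $x=b_iJ$. Each type guarantees the desired ratio by itself. The task is to choose types so that, for every $J$, the limits sum to at least $J$. In Section~\ref{sec:types} we find a distribution over types whose mean limit is at least $x$ for every $x$. The constant $\rho^*$ is determined by one value of $x$, just below $4/\rho^*$. For the APS, an additional type lets us get past this bottleneck.

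It remains to round the distribution. For arbitrary entitlements we repeat a sample of it along the sorted list of agents, and let the agents at the two ends of the list absorb the errors. This can fail only at the bottleneck, and only when the entitlements are nearly equal. For that case we design a second assignment. Theorem~\ref{thm:all} uses a simpler assignment, with a pattern of period four.

\subsection{Discussion and open problems}

We do not prove that $\rho^*$ is achievable for arbitrary entitlements when $n<n_0$, though we expect that it is. For those $n$ our guarantee is $\frac53$. We have not computed $n_0$, and our proof would give a very large value. The exact constant for the MMS and the APS also remains open. For equal entitlements it lies between $1.524$ and $1.53$, so it is strictly smaller than the constant for the chore share.

\section{Types of agents}\label{sec:types}

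\subsection{Picking orders and covering constraints}

A {\em picking order} is a partition $(S_1,\dots,S_n)$ of the {\em positions} $[m]=\{1,\dots,m\}$. In the corresponding picking sequence, agent $i$ picks in round $m+1-j$ for each $j\in S_i$. In that round $j$ chores remain. Hence a greedy agent $i$ pays at most $\sum_{j\in S_i}c_i(e_j)$, where chores are sorted by her own costs. Equality holds if all agents are greedy and have the same cost function.

A {\em type} is a nondecreasing function $N$ from the positive reals to the nonnegative integers. Agent $i$ {\em obeys} $N$ if $|S_i\cap[J]|\le N(b_iJ)$ for all $J\in[m]$.

\begin{lemma}\label{lem:cost}
Suppose that an agent obeys $N$, and that $N(x)\le \alpha+\beta\one[x>1]+\beta'\one[x>2]+\gamma x$ with nonnegative coefficients. Then she pays at most $\alpha+\frac{\beta}{2}+\frac{\beta'}{3}+\gamma$ times her APS. If $\beta'=0$, the same holds for her chore share.
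\end{lemma}

\begin{proof}
Let $j_t$ be the least integer with $bj_t>t$. Summation by parts gives
$$\sum_{j\in S}c(e_j)=\sum_{J=1}^m \big(c(e_J)-c(e_{J+1})\big)|S\cap[J]|\le \alpha c(e_1)+\beta c(e_{j_1})+\beta' c(e_{j_2})+\gamma b\,c(\items).$$
Each of $c(e_1)$, $2c(e_{j_1})$ and $b\,c(\items)$ is at most the chore share. If $j_2\le m$, price each of the $j_2$ costliest chores at $1/j_2$. A bundle of price at least $b$ contains at least three of them, so $3c(e_{j_2})\le APS$.
\end{proof}

Suppose that each agent $i$ is assigned a type $N_i$. When $J$ is understood we write $x_i=b_iJ$, so that $\sum_i x_i=J$. We call $N_i(x_i)$ the {\em count} of agent $i$, and $N_i(x_i)-x_i$ her {\em surplus}. The {\em covering constraint} for $J$ is $\sum_i N_i(x_i)\ge J$. As counts are integers, it is equivalent to the total surplus being larger than $-1$.

If the covering constraints hold for all $J\le m$, then there is a picking order in which all agents obey their types. Indeed, for $J=1,2,\dots,m$ in turn, some agent $i$ holds fewer than $N_i(b_iJ)$ positions, and we give her position $J$. So our upper bounds only require assignments of types that satisfy all covering constraints.

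\subsection{The types that we use}

Fix a target ratio $1.53\le\rho\le\frac53$, and put $p=\rho-1$, $q=1/p$ and $a=1/\rho$. The $t$th {\em threshold} of a type $N$ is $\inf\{x: N(x)\ge t\}$.
\begin{itemize}
\item For $0\le u\le a$, let $\gamma=\frac{p}{1-u}$ and $A_u(x)=\lfloor \rho+\gamma(x-1)\rfloor$. The $t$th threshold is $u+(t-1)q(1-u)$. We write $Z$ for $A_a$, so $Z(x)=\lfloor\rho x\rfloor$.
\item For $2-2a\le w\le 1$, let $\gamma=\frac{2p}{w}$. Put $B_w(x)=\lfloor\gamma x\rfloor$ for $x\le1$, and $B_w(x)=\lfloor 2\rho+\gamma(x-2)\rfloor$ for $x>1$. The first threshold is $wq/2$, and for $t\ge2$ the $t$th is $2-w+(t-2)wq/2$. Note that $B_{2-2a}=Z$. We write $B$ for $B_1$.
\item Only for $\rho=1.53$, let $C(x)=\lfloor \frac43x+0.59\cdot\one[x>2]\rfloor$. Its first four thresholds are $0.75$, $1.5$, $2$ and $2.5575$.
\end{itemize}
In the first two families $\gamma\le\rho$. Lemma~\ref{lem:cost}, with $\alpha=\rho-\gamma$ for $A_u$ and $\beta=2(\rho-\gamma)$ for $B_w$, shows that these types guarantee ratio $\rho$ for the chore share. With $\beta'=0.59$ and $\gamma=\frac43$, it shows that $C$ guarantees ratio $1.53$ for the APS.

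\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Each of these types is at most $2+2x$, equals~1 on $[q/2,1]$, and is at least~2 on $[q,\infty)$. For fixed $x$, $A_u(x)$ is monotone in $u$ and $B_w(x)$ is monotone in $w$.
\item $Z(x)-x\ge 1-2a$ for $x\ge a$, and $Z(x)-x\ge 2-3a>0$ for $x\ge 2a$. For $x\ge4a$ we have $Z(x)\ge\frac45\rho x$.
\item $B(x)\ge x$ for $x\ge q/2$, and $B(x)\ge1.02x$ for $x>1$. If $B(x)\ge3$ then $B(x)\ge\frac{3x}{1+q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~1 follows from the formulas. For part~2, $Z(x)=t$ implies $x<(t+1)a$. For part~3, $B(x)=t\ge2$ implies $x<1+(t-1)q/2$, and $t/(1+(t-1)q/2)$ increases with $t$ because $q<2$.
\end{proof}

We say that agent $i$ has {\em slot} $s$ if her type is $A_u$ with $u=\min\{a,b_is\}$. Define
$$X_t(r)=\max\Big\{\frac{t}{p+(t-p)r},\;(t+1)a\Big\}.$$

\begin{lemma}\label{lem:slot}
If agent $i$ has slot $s\le J$, then her count is at least~1. For $t\ge1$, it is at most $t$ if and only if $x_i<X_t(s/J)$. In particular, if slots $1,\dots,k$ are all assigned, then the covering constraints for $J\le k$ hold.
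\end{lemma}

\begin{proof}
Let $r=s/J$. The first threshold is $u=\min\{a,rx_i\}\le x_i$. The $(t+1)$st threshold is $tq-(tq-1)u=\max\{tq-(tq-1)rx_i,\,(t+1)a\}$. This exceeds $x_i$ exactly when $x_i<X_t(r)$.
\end{proof}

\subsection{A distribution over types}

We consider two settings. In the {\em CS setting}, $\rho=\rho^*$ and $\kappa=0$. In the {\em APS setting}, $\rho=1.53$ and $\kappa=0.035$. Let $z=2-3a$, which exceeds $0.055$ in the first setting and $0.0392$ in the second.

For $\eta\in\{0,0.001\}$, the distribution $\mathcal D_\eta$ has density~1 on the types $A_u$ with $0\le u\le a$, and density~1 on the types $B_w$ with $2-2a\le w\le1$. The remaining mass is $z$. Of it, $\kappa$ is placed on $C$, $\eta$ on $B$, and $z-\kappa-\eta$ on $Z$. Let $\bar N(x)$ be the mean value of a type at $x$, and let $F(x)=\bar N(x)-x$.

\begin{lemma}\label{lem:mix}
In both settings, $F(x)\ge0$ for all $x$. If $\eta=0.001$, then the following also hold, with $c_0=0.0004$.
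\begin{enumerate}
\item $F(x)\ge c_0(1-x)$ for $a\le x\le1$.
\item For $x>1$, we have $F(x)\ge c_0x$ in the APS setting, and $F(x)\ge c_0|x-4a|$ in the CS setting.
\end{enumerate}
\end{lemma}

\begin{proof}
We go over the ranges of $x$. The lemma follows from the bounds obtained in them.

{\em Range $x\le1$.} For $x<a$ we have $F(x)=0$. For $a\le x<q/2$, all $A_u$ have value~1, and so do the $B_w$ with $w\le2px$. The latter have mass $2p(x-a)\ge x-a$. Hence $F(x)\ge z-\kappa-\eta>0.003$. For $q/2\le x\le 1$ we have $F(x)=1-x$.

{\em Range $1<x\le2$.} All types have value at least~1. For $x<2a$, the $B_w$ with $w\ge2-x$ have value~2, so $F(x)\ge\eta$. For $2a\le x<q$, value~2 is reached by $Z$, by all $B_w$, and by a mass $\frac{x-2a}{q-1}\ge x-2a$ of the $A_u$. So $F(x)\ge z-\kappa$. For $x\ge q$ all types have value at least~2, and for $x\ge 3a$ all $B_w$ have value at least~3. So $F(x)\ge z$ on $[q,2]$.

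{\em Range $2<x<4a$.} All types have value at least~3, except for the $A_u$ with $1-u>\frac{x-1}{2q-1}$, which have value~2. Hence
$$F(x)\ge 2+\frac{x-1}{2q-1}-x+\kappa\one[x\ge2.5575]=\frac{7-3\rho-(4-2\rho)x}{3-\rho}+\kappa\one[x\ge2.5575].$$
In the CS setting the last fraction vanishes at $x=4a$, by the definition of $\rho^*$. So $F(x)\ge0.6(4a-x)$. In the APS setting the fraction is above $0.004$ at $x=2.5575$ and above $-0.0324$ at $x=4a$. So $F(x)\ge0.0026$.

{\em Range $x\ge4a$.} Here $B(x)-Z(x)\ge-px>-0.6x$. So it suffices to prove that $F(x)\ge0.001x$ when $\eta=0$. We first do this for $\rho=1.53$ and every $0\le\kappa\le0.035$.

Using $Z(x),C(x)\ge4$ and the thresholds of the other types, we get $\bar N(x)\ge P(x)$, where
$$P(x)=5-4a+\sum_{t\ge3}\min\Big\{a,\frac{(x-ta)^+}{(t-1)q-1}\Big\}+\sum_{t\ge4}\min\Big\{2a-1,\frac{(x-ta)^+}{(t-2)q/2-1}\Big\}.$$
The function $P$ is concave on each interval $[ta,(t+1)a]$. The following values, rounded to four decimals, therefore prove the claim on $[4a,7a]$.
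$$\begin{array}{c|cccc}
 &4a&5a&6a&7a\\ \hline
x&2.6144&3.2680&3.9216&4.5752\\
P(x)&2.6213&3.3044&4.0339&4.5871
\end{array}$$

Let $x\ge7a$. The integral of $y-\lfloor y\rfloor-\frac12$ over any interval is at most $\frac18$. By the second mean value theorem, every nonnegative nonincreasing function $f$ on a bounded interval satisfies
$$\int\lfloor y\rfloor f(y)\,dy\ge\int\big(y-\tfrac12\big)f(y)\,dy-\tfrac18\max f.$$
For the $A_u$, the quantity $y=\rho+\frac{p(x-1)}{1-u}$ has density $\frac{(1-u)^2}{p(x-1)}$. For the $B_w$, the quantity $y=2\rho+\frac{2p(x-2)}{w}$ has density $\frac{w^2}{2p(x-2)}$. Both densities are nonincreasing in $y$. For $Z$ and $C$ we lose at most~1 to the floor. Put $\Gamma_A=p\ln\frac\rho p\simeq0.56188$ and $\Gamma_B=2p\ln\frac{\rho}{2p}\simeq0.38902$. Then
\begin{align*}
\bar N(x)&\ge 1+\Gamma_A(x-1)+2\rho(2a-1)+\Gamma_B(x-2)-\frac{1-z}{2}\\
&\qquad+z(\rho x-1)-\kappa\Big(\rho-\frac43\Big)(x-3)-\frac1{8p(x-1)}-\frac1{16p(x-2)}\\
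&\ge1.004x+0.101-0.112\;\ge\;1.001x.
\end{align*}

It remains to treat $\rho=\rho^*$. When $\kappa=\eta=0$, a random type is $T_\theta$ for a uniform $\theta\in[0,1]$, where
\begin{equation}\label{eq:T}
T_\theta=A_\theta \text{ on } [0,a],\qquad T_\theta=Z \text{ on } [a,2-2a],\qquad T_\theta=B_\theta \text{ on } [2-2a,1].
\end{equation}
For $x>2$ we have $T_\theta(x)\ge2$, and $T_\theta(x)\ge3$ exactly when $x\ge\theta+2q(1-\theta)$. For $t\ge4$, the $t$th threshold of $T_\theta$ is the maximum of $\theta+(t-1)q(1-\theta)$, $ta$ and $2-\theta+(t-2)\theta q/2$. None of these expressions increases with $\rho$. So for $x\ge4/1.53$ the claim follows from the case $\rho=1.53$, $\kappa=0$. For $4/\rho^*\le x<4/1.53$, the previous range and the jump of $Z$ at $4/\rho^*$ give $\bar N(x)\ge4/\rho^*+z>2.64>1.001x$.
\end{proof}

\section{Picking sequences for arbitrary entitlements}

In this section the agents are sorted so that $b_1\le\dots\le b_n$, and $\Delta=\sum_i|b_i-\frac1n|$. In Sections~\ref{sec:mixed} and~\ref{sec:near} we take $\eta=0.001$.

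\subsection{The mixed assignment}\label{sec:mixed}

Let $Q=\lceil\sqrt n\rceil$ and $K=\lceil n^{3/4}\rceil$. Lay out the two families and the three atoms of $\mathcal D_\eta$ along $[0,1]$, and list the $Q$ types found at $\frac1Q,\frac2Q,\dots,1$. By Lemma~\ref{lem:basic}(1), for fixed $x$ the value of a type has total variation $O(1+x)$ along $[0,1]$. So the average $\tilde N$ of the listed types satisfies $\tilde N(x)\ge\bar N(x)-O((1+x)/Q)$.

Choose $40K\le L<40K+Q$ so that $Q$ divides $n-K-L$. The {\em mixed assignment} is as follows.
\begin{itemize}
\item The first $L$ agents (the {\em bottom}) get type $A_0$.
\item The last $K$ agents (the {\em top}) get type $B$.
\item The others (the {\em middle}) are split into blocks of $Q$ consecutive agents. Each block gets the $Q$ listed types, in any order.
\end{itemize}

\begin{lemma}\label{lem:mixed}
In the APS setting, the mixed assignment satisfies all covering constraints if $n$ is sufficiently large. In the CS setting, for every $\delta>0$, it does so if $\Delta\ge\delta$ and $n$ is sufficiently large in terms of $\delta$.
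\end{lemma}

\begin{proof}
Fix $J$. All asymptotic notation is uniform in $J$ and in the entitlements. Let $x^-$ and $x^+$ be the smallest and the largest $x_i$ in the middle.

Types are nondecreasing. So the total count of a block is at least the sum of $\tilde N(x_i)$ over the preceding block. The sum of $\tilde N(x_i)$ over the last block is at most $Q(2+2x^+)$. Hence the surplus of the middle is at least
$$\sum_{i\text{ in middle}}F(x_i)-R,\qquad\text{where } R=O\big((Q+n/Q)(1+x^+)\big)=o(K)(1+x^+).$$
Recall that $F\ge0$. There are four cases.

{\em Case 1: $q/2\le x^-\le x^+\le1$.} Every agent has nonnegative surplus, by Lemma~\ref{lem:basic} and because $A_0\ge1$.

{\em Case 2: $x^-<q/2$ and $x^+\le1$.} Each bottom agent has surplus at least $1-q/2>0.05$, for a total of at least $2K$. The top has surplus at least $-K$, and $R=o(K)$. So the total is positive.

{\em Case 3: $x^-\le1<x^+$.} The bottom has nonnegative surplus. The top has surplus at least $0.02Kx^+>R$.

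{\em Case 4: $x^->1$.} Now $J=\Omega(n)$. The bottom agents have the smallest entitlements, so their $x_i$ sum to at most $LJ/n=o(J)$. The surplus of the top is at least $0.02\sum_{\rm top}x_i$, and half of this exceeds $R$. So the total surplus is at least
$$0.01\sum_{\rm top}x_i+\sum_{\rm middle}F(x_i)-o(J).$$
In the APS setting, this is at least $c_0J-o(J)>0$ by Lemma~\ref{lem:mix}. In the CS setting, we have $|x_i-4a|\le2x_i$ in the top, and $\sum|x_i-4a|=o(J)$ over the bottom. So the total surplus is at least $c_0\sum_{i=1}^n|x_i-4a|-o(J)$. Finally, $J\Delta=\sum_i|x_i-\frac Jn|\le2\sum_i|x_i-4a|$. So the total surplus is at least $c_0\delta J/2-o(J)>0$.
\end{proof}

\subsection{Nearly equal entitlements}\label{sec:near}

Here we work in the CS setting. Let $n_1=\lfloor n/4\rfloor$, $n_2=\lfloor(2a-1)n\rfloor$, $n_3=\lfloor\eta n\rfloor$ and $k=n-n_2-3n_3$. Note that $k/n\to2-2a-3\eta>0.7>a$. The {\em slot assignment} is as follows.
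\begin{itemize}
\item Agents $1,\dots,n_1$ get slots $n_1,n_1-1,\dots,1$, in this order.
\item The next $n_2$ agents get the types $B_{1-j/n}$, for $0\le j<n_2$.
\item The next $k-n_1$ agents get slots $n_1+1,\dots,k$, in this order.
\item The last $3n_3$ agents form $n_3$ consecutive {\em triples}. In each triple, the first agent gets type $B$ and the other two get type $Z$.
\end{itemize}
Agents outside the triples are called {\em ordinary}.

\begin{lemma}\label{lem:near}
There is $\delta>0$ such that the slot assignment satisfies all covering constraints whenever $\Delta\le\delta$ and $n\ge1/\delta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of instances with $n\to\infty$ and $\Delta\to0$, each with a violated constraint $J$. By Lemma~\ref{lem:slot}, $J>k$. Put $\tau=J/n$.

By Markov's inequality, all but $o(n)$ agents have $nb_i=1+o(1)$. As the agents are sorted, the exceptions are among the first $o(n)$ and the last $o(n)$ agents. In particular, all ordinary agents have $x_i\le(1+o(1))\tau$, and all agents $i>n_1$ have $x_i\ge(1-o(1))\tau$.

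A non-exceptional agent with slot $s$ has parameter $u=\min\{a,s/n\}+o(1)$. So, up to $o(n)$ agents and a shift of $o(1)$ in the parameters, the types form an equally spaced sample of $\mathcal D_\eta$. (The mass of $Z$ is $k/n-a+2\eta\to z-\eta$.) By Lemma~\ref{lem:basic}(1), for some $x'=(1-o(1))\tau\ge a$,
$$\sum_iN_i(x_i)\ge n\bar N(x')-o(n(1+\tau))=J+nF(x')-o(J).$$
Hence $F(x')=o(\tau)$. By Lemma~\ref{lem:mix}, we may pass to a subsequence on which $\tau\to1$ or $\tau\to4a$.

\medskip
{\em Case 1: $\tau\to1$.} All counts are at least~1, so agents with $x_i\le1$ have nonnegative surplus.

Consider a triple whose $B$ agent has $x_i>1$. By Lemma~\ref{lem:basic}, its surplus is at least $(2-2a)+2(1-2a)$ if $x_i<2a$, and at least $2(2-3a)$ otherwise. Both bounds equal $4-6a>0$. At most one triple has both a member with $x_i\le1$ and a member with $x_i>1$, and its surplus is at least $2(1-2a)>-1$.

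So if all ordinary agents have $x_i\le1$, the total surplus exceeds $-1$. If some ordinary agent has $x_i>1$, then the triples have surplus $\Omega(n)$, while the ordinary agents have surplus at least $-o(n)$. Either way the constraint holds, a contradiction.

\medskip
{\em Case 2: $\tau\to4a$.} Let $\mu=\frac3{4a}\simeq1.1569$. The equation that defines $\rho^*$ is equivalent to
\begin{equation}\label{eq:mu}
\mu-1=\frac{2/(4a)-p}{2-p},\qquad\text{that is,}\qquad X_2(\mu-1)=4a.
\end{equation}
Let $s^*$ be the largest slot whose owner has count at most~2, and let $y$ be her value of $x_i$. Owners of slots above $n_1$ have $x_i=4a+o(1)$. So Lemma~\ref{lem:slot} gives $s^*=(\mu-1)J+o(n)$, which is about $0.407n$. The owner of $s^*$ is therefore agent $i^*=s^*+n_2>0.7n$. Lemma~\ref{lem:slot} also gives $y<2/(p+(2-p)s^*/J)$. Together with~(\ref{eq:mu}), this yields
\begin{equation}\label{eq:star}
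s^*-(\mu-1)J<\frac{2J}{2-p}\Big(\frac1y-\frac1{4a}\Big)=(0.529\ldots+o(1))\,n\,(4a-y).
\end{equation}

Define $\sigma_i=N_i(x_i)+\one[i\text{ has a slot}\le s^*]-\mu x_i$. Then
\begin{equation}\label{eq:sigma}
\sum_iN_i(x_i)-J=\sum_i\sigma_i-\big(s^*-(\mu-1)J\big).
\end{equation}
Agents without a slot have $x_i>2$, and hence count at least~3. So every agent satisfies $\sigma_i\ge3-\mu x_i=\mu(4a-x_i)$, except possibly for slot owners of count~1. Such an agent has $x_i<q$, so she is among the first $o(n)$ agents, and her slot is $n/4-o(n)$. Thus $x_i<X_1(\frac1{16a})+o(1)<1.71$, and $\sigma_i\ge2-1.71\mu>0$.

Next consider a triple. Its $Z$ agents have $\sigma_i\ge0$, by the above if $x_i\le4a$ and by Lemma~\ref{lem:basic}(2) otherwise. Let $x$ be the value of $x_i$ for its $B$ agent. If $x\le4a$, she too has $\sigma_i\ge0$. If $x>4a$, then by Lemma~\ref{lem:basic} the $\sigma_i$ of the triple sum to at least
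$$2\Big(\frac45\rho-\mu\Big)x+\Big(\frac3{1+q}-\mu\Big)x>0.05x.$$

If some ordinary agent has $x_i>4a$, then the triples contribute $\Omega(n)$ to~(\ref{eq:sigma}), and the remaining terms contribute at least $-o(n)$. Otherwise $y\le4a$, and every triple and every ordinary agent contributes a nonnegative amount. Moreover, all but $o(n)$ of the agents $i\le i^*$ have $\sigma_i\ge\mu(4a-y)$. So $\sum_i\sigma_i\ge0.6n(4a-y)$, and~(\ref{eq:star}) shows that~(\ref{eq:sigma}) is positive. Either way the constraint holds, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
For the APS use Lemma~\ref{lem:mixed}. For the chore share, take $\delta$ from Lemma~\ref{lem:near}. Use the slot assignment if $\Delta\le\delta$, and the mixed assignment otherwise. An algorithm does not need to know $\delta$, as it can test the $m$ covering constraints for both assignments.
\end{proof}

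\subsection{Every number of agents}

We now take $\rho=\frac53$, so that $p=\frac23$, $q=\frac32$ and $a=\frac35$. Agents $4,8,12,\dots$ get type $B$, whose thresholds are $\frac34,1,\frac74,\frac52,\dots$. The other agents get slots $1,\dots,k$ in increasing order. We call agents $4j-3,\dots,4j$ a {\em quadruple}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose that $\sum_iN_i(x_i)\le J-1$ for some $J$. By Lemma~\ref{lem:slot}, $J>k$, and the counts of the slot owners are positive and nondecreasing in the slot.

The {\em prefix} consists of all agents up to the last agent of count at most~1, and is empty if there is no such agent. Let $s_1$ be the number of slot owners in the prefix. They all have count~1. Let $s_2\ge s_1$ be the number of slot owners of count at most~2, and put $r_j=s_j/J$. Summing the counts gives
\begin{equation}\label{eq:count}
r_1+2(r_2-r_1)\le1.
\end{equation}

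All agents in the prefix have $x_i\le Y$, where $Y=\max\{\frac3{2+r_1},\frac54\}$. Let $\lambda\ge1$, and consider a quadruple contained in the prefix. Its total count is 3, 4 or 5, and the corresponding upper bounds on its $x_i$ are $\frac34$, $1$ and $Y$. Since $Y\ge\frac54$, in all three cases it satisfies
\begin{equation}\label{eq:quad}
\sum\big(\lambda x_i-N_i(x_i)\big)\le4\lambda Y-5.
\end{equation}
Besides whole quadruples, the prefix contains at most three slot owners.

Suppose first that $r_1\ge\frac25$, so $Y=\frac54$. By~(\ref{eq:quad}) with $\lambda=1$, the prefix has surplus at least $-\frac34$. Later agents of type $B$ have nonnegative surplus. So do later slot owners, since $X_t(\frac25)\le t$ for $t\ge2$. The total surplus exceeds $-1$, a contradiction.

So $r_1<\frac25$. Call $\frac65x_i-N_i(x_i)$ the {\em excess} of agent $i$. The total excess is at least $J/5+1$. We bound it from above in three parts.

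{\em The prefix.} Let $f=\frac85Y-\frac53$. By~(\ref{eq:quad}), a quadruple has excess at most $3f$. Each remaining agent has excess at most $\frac65Y-1\le f+\frac16$. By the convexity of $\frac3{2+r}$ on $[0,\frac25]$, we have $f\le\frac{11}{15}-r_1$. So the prefix has excess at most $Jr_1(\frac{11}{15}-r_1)+\frac12$.

{\em Later agents of count 2.} The slot owners have excess at most $\frac65X_2(r_2)-2$ each. An agent of type $B$ has $x_i<\frac74$, so her excess is below $\frac1{10}$. Since $\frac74<3a$, the slot owners in her quadruple have count at most~2. Hence there are at most $(s_2-s_1)/3+1$ such agents of type $B$. This part has excess at most
$$J(r_2-r_1)g+\frac1{10},\qquad\text{where } g=\frac65X_2(r_2)-\frac{59}{30}\quad\text{and}\quad X_2(r)=\max\Big\{\frac3{1+2r},\frac95\Big\}.$$

{\em Agents of count at least 3.} Those of type $B$ have nonpositive excess, by Lemma~\ref{lem:basic}(3). An agent of type $A_u$ and count $t\ge3$ has $x_i/t<u/t+\frac32(1-u)\le\frac{9-7u}{6}$. So her excess is at most $x_ih(u)$, where $h(u)=\frac65-\frac6{9-7u}$ for $u\le\frac47$, and $h(u)=0$ for larger $u$. The function $h$ is nonincreasing, and $h\le\frac8{15}$ on $[0,\infty)$. Put $H(u)=\int_u^\infty h$, so that
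$$H(u)=\frac65\Big(\frac47-u\Big)-\frac67\ln\frac{9-7u}5\qquad\text{for }u\le\frac47.$$
Let $\beta_s$ be the entitlement of the owner of slot $s$. As $a>\frac47$, for $s>s_2$ her excess is at most $J\beta_sh(s\beta_s)$. The intervals $[(s-1)\beta_s,s\beta_s]$ do not overlap, because $\beta_s$ is nondecreasing. So if $s_2<k$, this part has excess at most $JH(s_2\beta_{s_2+1})$. Put $U=\frac{3r_2}{1+2r_2}$. By Lemma~\ref{lem:slot},
$$s_2\beta_{s_2+1}\ge r_2X_2\Big(r_2+\frac1J\Big)\ge U-\frac{6r_2}{J(1+2r_2)^2}\ge U-\frac3{4J}.$$
So this part has excess at most $JH(U)+\frac25$. The same bound is trivial if $s_2=k$.

Adding the three parts, the total excess is at most $J\Phi+1$, where
$$\Phi=r_1\Big(\frac{11}{15}-r_1\Big)+(r_2-r_1)g+H(U).$$
We reach a contradiction by showing that $\Phi<\frac15$.

If $r_2\ge\frac13$, then $g=\frac{29}{150}$ and $H(U)=0$. By~(\ref{eq:count}),
$$\Phi\le r_1\Big(\frac{11}{15}-r_1\Big)+\frac{29}{300}(1-r_1)\le\frac{29}{300}+\Big(\frac{191}{600}\Big)^2<0.199.$$
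If $r_2\le\frac13$, then $X_2(r_2)=3-2U$ and $r_2=\frac U{3-2U}$. Maximizing over $r_1\ge0$ gives
$$\Phi\le\frac14\Big(\big(\tfrac{11}{15}-g\big)^+\Big)^2+\frac{r_2}{30}+\Psi(U),\qquad\text{where }\Psi(U)=\frac65U-\frac{2U}{3-2U}+H(U).$$
Here $\Psi'(U)\le\frac6{9-7U}-\frac6{(3-2U)^2}\le0$. So both $g$ and $\Psi(U)$ are nonincreasing in $r_2$, and the following table completes the proof.
$$\begin{array}{c|c|c|c}
r_2&g\text{ is at least}&\Psi(U)\text{ is at most}&\Phi\text{ is below}\\ \hline
{[0,1/6]}&11/15&\Psi(0)<0.182&0.188\\
{[1/6,1/4]}&13/30&\Psi(3/8)<0.145&0.176\\
{[1/4,1/3]}&29/150&\Psi(1/2)<0.105&0.190
\end{array}$$
\end{proof}

\section{Picking sequences for equal entitlements}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Take either setting, with $\eta=0$, and recall the types $T_\theta$ of~(\ref{eq:T}). Let $\theta_i$ be a point of $[\frac{i-1}n,\frac in]$ that is closest to the interval $[a,2-2a]$. Tentatively give agent $i$ the type $T_{\theta_i}$. Fix $J$ and let $x=J/n$. If $q\le x\le2$, then all our types have value at least~2, and the covering constraint holds. For other $x$ we claim that
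\begin{equation}\label{eq:dom}
T_{\theta_i}(x)\ge T_\theta(x)\qquad\text{whenever }\tfrac{i-1}n<\theta<\tfrac in.
\end{equation}
\begin{itemize}
\item If $x\le1$, the values are 0 or 1. The first threshold of $T_\theta$ is nondecreasing in $\theta$ and at most $\theta$, with equality for $\theta\le a$. If $J\ge i$ then $T_{\theta_i}(x)=1$. If $J<i$ and $T_\theta(x)=1$, then $\theta>a$. So either $\theta_i\le\theta$ or $T_{\theta_i}=T_\theta$.
\item If $1<x<q$, the values are 1 or 2. The second threshold of $T_\theta$ is nonincreasing in $\theta$ and at most $2-\theta$, with equality for $\theta\ge2-2a$. If $J\ge2n-i+1$ then $T_{\theta_i}(x)=2$. If $J\le 2n-i$ and $T_\theta(x)=2$, then $\theta<2-2a$. So either $\theta_i\ge\theta$ or $T_{\theta_i}=T_\theta$.
\item If $x>2$, then $T_\theta(x)$ is nondecreasing in $\theta$ on $[0,a]$, constant on $[a,2-2a]$, and nonincreasing on $[2-2a,1]$.
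\end{itemize}
This proves~(\ref{eq:dom}). At least $zn$ agents have type $Z$. Change $\lfloor\kappa n\rfloor$ of them to type $C$. Since $C-Z\le1$, the total count is at least
$$n\int_0^1T_\theta(x)\,d\theta+\lfloor\kappa n\rfloor\big(C(x)-Z(x)\big)>n\bar N(x)-1\ge J-1,$$
by Lemma~\ref{lem:mix}. So all covering constraints hold.
\end{proof}

\subsection{Lower bounds}

Consider a picking order with ratio $\rho<2$ for one of our shares, and define $p$ and $a$ as before. Each agent holds exactly one of the first $n$ positions, as the instance with $n$ chores of cost~1 shows. (Chores that we do not mention have cost~0.)

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 1]
We may assume that $\rho>\frac32$. Let $J=\lceil4n/\rho\rceil-1$, so that $2n<J<3n$ for large $n$. If $J$ chores cost $n/J$ each, then the chore share is~1. Since $4n/J>\rho$, no agent holds four positions in $[J]$.

For $s<n$, let $s$ chores cost~1 and let $J-s$ chores cost $\frac{n-s}{J-s}\le\frac12$. Again the chore share is~1. If the holder of position $s$ has three positions in $[J]$, she pays $1+\frac{2(n-s)}{J-s}$. This exceeds $\rho$ when $s<\frac{2n-pJ}{2-p}$. So at least $\frac{2n-pJ}{2-p}-1$ agents hold at most two positions in $[J]$. Therefore
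$$J\le3n-\frac{2n-pJ}{2-p}+1.$$
Substituting $J=4n/\rho-O(1)$ gives $3\rho^2-15\rho+16\le O(1/n)$. As $\rho<\rho^*$, this is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 2]
Let $\rho=1.524$. Fix $n$, and suppose that ratio $\rho$ for the MMS is achieved for arbitrarily large $m$. Pass to a subsequence on which the holders of the first $2n$ positions are fixed, and each $n|S_i|/m$ converges to some $\gamma_i$. Then $\sum_i\gamma_i=n$.

Take chores of costs $1$ and $\frac12$, of total cost $Vn$ with $V\le1$. They fit into $n$ bundles of cost at most~1. Give all other chores equal costs, so that the total cost is $n$. As $m\to\infty$, the MMS tends to~1. Hence, if agent $i$ pays $W$ for the chores of costs $1$ and $\frac12$, then
\begin{equation}\label{eq:W}
W+\gamma_i(1-V)\le\rho.
\end{equation}
Define $\phi(x)=\frac{1-\rho x}{1-x}$ on $(0,a)$, $\phi(x)=\frac{2-\rho x}{2-x}$ on $(1,2a)$, and $\phi(x)=0$ elsewhere. We claim that
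\begin{equation}\label{eq:phi}
\rho-\gamma_i\ge\sum_{j\in S_i}\phi(j/n).
\end{equation}
Only positions below $2an$ matter, and by~(\ref{eq:W}) agent $i$ holds at most three of them. Let her first position be $xn$, and let her last position below $2an$ be $yn$.
\begin{itemize}
\item Suppose that she holds one such position. If $x\ge a$, apply~(\ref{eq:W}) with $V=0$. If $x<a$, use $xn$ chores of cost~1.
\item Suppose that she holds two. If $x\ge a$, use $yn$ chores of cost $\frac12$, which gives $\rho-\gamma_i\ge\phi(y)$. If $x<a$, use $xn$ chores of cost~1 and $(y-x)n$ chores of cost $\frac12$. This is allowed since $x+y<3a<2$. As $y>1$, it gives
$$\rho-\gamma_i\ge\frac{(1-\rho x)+(2-\rho y)}{2-x-y}\ge\phi(x)+\phi(y).$$
\item Suppose that she holds three. Then $x\ge a$, since otherwise the last instance gives $W=2$. Using $yn$ chores of cost $\frac12$ gives $\gamma_i\le\frac{\rho-3/2}{1-a}<0.07$. This suffices, because $\phi\le2-\rho<\frac12$ on $(1,2a)$.
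\end{itemize}
Averaging~(\ref{eq:phi}) over the agents gives $\rho-1\ge\frac1n\sum_j\phi(j/n)$. If this held for arbitrarily large $n$, we would have $\rho-1\ge\int\phi$, that is,
$$2\rho-3+p\ln\frac\rho p+2p\ln\frac\rho{2p}\ge1.$$
At $\rho=1.524$ the left hand side is $0.99985\ldots$, a contradiction.
\end{proof}

\end{document}
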